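\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the classification of extremal sets\\ in Harper's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $A$ of the hypercube $Q_n$ is called extremal if, for every $t>0$, the $t$-neighbourhoods of $A$ and of its complement are as small as the size of $A$ permits. Harper's theorem shows that initial segments of the simplicial order have this property. Answering a question of Aubrun and Szarek, R\"aty found other extremal sets, and determined all of them.

We give a short proof of this classification. Suitably normalised, the signed distance function of an extremal set differs from $|x|$ by a monotone function with at most three values, and is therefore described by one up-set. The layer sizes of this up-set force the lexicographic order, one coordinate at a time. Harper's theorem is the only result quoted, and the classification needs it only to show that the listed sets are extremal. We also give a short proof of R\"aty's theorem that minimality for $t=1$ implies minimality for all $t$.
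\end{abstract}

\section{Introduction}

Let $X=\{1,\dots,n\}$, and let $Q_n$ be the power set of $X$ with the distance $d(x,y)=|x\Delta y|$. For $A\subseteq Q_n$ and an integer $t\ge0$ put $N^t(A)=\{x: d(x,A)\le t\}$, and write $N(A)$ for $N^1(A)$. We use the \emph{lexicographic order} on the whole of $Q_n$: $x$ precedes $y$ if $\min(x\Delta y)\in x$. The \emph{simplicial order} lists the sets by increasing size and breaks ties lexicographically.

\begin{thm}[Harper, \cite{Harper}]\label{thm:harper}
If $C\subseteq Q_n$ is an initial segment of the simplicial order, then $|N(A)|\ge|N(C)|$ for every $A\subseteq Q_n$ with $|A|=|C|$. \hfill$\square$
\end{thm}

Call $N^t(A)$ \emph{minimal} if no set of size $|A|$ has a smaller $t$-neighbourhood, and call $A$ \emph{extremal} if $N^t(A)$ and $N^t(A^c)$ are minimal for every $t>0$. The neighbourhood of an initial segment of the simplicial order is again an initial segment, and the isometry $x\mapsto x^c$ reverses this order. So Theorem~\ref{thm:harper} shows that its initial segments are extremal. Aubrun and Szarek \cite[Exercise 5.66]{AS} asked whether every extremal set is \emph{isomorphic} to one of them, that is, mapped onto one by an isometry of $Q_n$. R\"aty \cite{Raty} showed that this is false, and found all the extremal sets.

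To state his result, let $X^{(m)}$ and $X^{(\le m)}$ consist of the subsets of $X$ of size $m$ and of size at most $m$ respectively, and let $f_m=|X^{(\le m)}|$. Put $X_i=X\setminus\{i\}$, and for $W\subseteq Q_n$ put $W^{(m)}=W\cap X^{(m)}$. There is nothing to classify for the sizes $0$ and $2^n$. Every other size has a unique expression
\[
s=f_r+k,\qquad 0\le r\le n-1,\qquad 0\le k<\binom n{r+1}.
\]
Let $\mathcal A$ consist of the lexicographically first $k$ members of $X^{(r+1)}$, and set
\[
A_0=X^{(\le r)}\cup\mathcal A,\qquad
A_i=X^{(\le r)}\cup\{a\cup\{i\}: a\in\mathcal A\}\quad(i\in X).
\]
All these sets have size $s$, and $A_0$ is an initial segment of the simplicial order.

\begin{thm}[Classification of extremal sets, \cite{Raty}]\label{thm:main}
A subset of $Q_n$ of size $s$ is extremal if and only if it is isomorphic to one of $A_0,A_1,\dots,A_n$.
\end{thm}

When $k\le\binom{n-1}r$, every member of $\mathcal A$ contains $1$, so $A_0=A_1$ and we have exactly \cite[Theorem 2]{Raty}. R\"aty reaches the other sizes by taking complements; the proof below treats all sizes alike. The smallest counterexample to the question comes from $r=0$, $k=1$, where $A_2=\{\emptyset,\{1,2\}\}$.

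R\"aty also showed that the hypothesis can be relaxed. A set $A$ is \emph{weakly extremal} if $N(A)$ and $N(A^c)$ are minimal.

\begin{thm}[\cite{Raty}]\label{thm:weak}
Every weakly extremal set is extremal. Hence Theorem~\ref{thm:main} also classifies the weakly extremal sets.
\end{thm}

This comes from the following one-sided statement.

\begin{thm}[\cite{Raty}]\label{thm:persist}
If $A\subseteq Q_n$ and $N(A)$ is minimal, then $N^t(A)$ is minimal for every $t>0$.
\end{thm}

Our purpose is to give simpler proofs of these theorems. The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{Raty}. It first treats sets lying between two consecutive concentric balls, by an induction that applies Harper's theorem to sections at every step. This relies on the equality case of Harper's theorem for balls, which is quoted, and on lemmas about unions of two balls and about isometries. The general case is then reduced to this one by computing the iterated shadows that make up the neighbourhoods of two sets and of their complements.

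We replace the two sequences $N^t(A)$ and $N^t(A^c)$ by a single Lipschitz function, and observe that any Lipschitz function on $Q_n$ with two values differing by at least $n-1$ is described by an up-set. Both directions of Theorem~\ref{thm:main} follow from this observation and a short lemma on up-sets. No shadows and no known equality cases are needed, and the `only if' direction does not use even Harper's theorem.

Several ingredients come from earlier work. Passing between neighbourhoods and Lipschitz functions is standard in the study of concentration of measure; see for example Alon, Boppana and Spencer \cite{ABS}. From R\"aty we keep the idea of choosing one point deep inside $A$ and one far from $A$ \cite[Lemma 6]{Raty}. Our Lemma~\ref{lem:lex} is an up-set version of the fact that a uniform family is lexicographic, up to relabelling, when its upper shadows and the lower shadows of its complement in the layer are minimal. This fact is \cite[Corollary 13]{Raty}, and was proved earlier in algebraic language by Hoefel and Mermin \cite[Section 4]{HM}. The device of finding a coordinate from a missing $(n-1)$-set appears in \cite[Section 3]{HM}. The analogue of Theorem~\ref{thm:persist} for shadows is due to F\"uredi and Griggs \cite{FG}. Sets with $N(A)$ minimal were studied by Bezrukov \cite{Bez}; we recall that a form of Theorem~\ref{thm:persist} occurs in his work, but have not been able to confirm this. Stability in Harper's theorem is treated by Keevash and Long \cite{KL}.

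The paper is arranged as follows. Section 2 describes the relevant Lipschitz functions and shows that each $A_i$ is extremal. Section 3 shows that there are no other extremal sets. Section 4, which is independent of these two, proves Theorem~\ref{thm:persist} and deduces Theorem~\ref{thm:weak}.

\section{Construction of the extremal sets}

In this section and the next, $s$, $r$ and $k$ are fixed as above. Call $h:Q_n\to\mathbb Z$ \emph{Lipschitz} if its values at adjacent points differ by at most $1$. We abbreviate $\{x:h(x)\le m\}$ to $\{h\le m\}$, and its complement to $\{h>m\}$. If $h$ is Lipschitz and $A=\{h\le r\}$, then
\begin{equation}\label{eq:lip}
N^t(A)\subseteq\{h\le r+t\}\quad\text{and}\quad N^t(A^c)\subseteq\{h>r-t\}\qquad\text{for all }t\ge0.
\end{equation}
Conversely, for a set $A$ of size $s$ define its \emph{height function} by
\[
h(x)=\begin{cases}
r+1-d(x,A^c)&\text{if }x\in A,\\
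r+d(x,A)&\text{if }x\notin A.
\end{cases}
\]
It is Lipschitz, since on an edge from $A$ to $A^c$ it takes the values $r$ and $r+1$. It satisfies $A=\{h\le r\}$, and for this function both inclusions in \eqref{eq:lip} are equalities.

The \emph{defect} of a function $h:Q_n\to\mathbb Z$ is $\delta(x)=|x|-h(x)$. Thus $h$ is Lipschitz exactly when adding an element to $x$ always raises $\delta(x)$ by $0$, $1$ or $2$. An \emph{up-set} is a subset of $Q_n$ closed under taking supersets. Given an up-set $W$ and a set $z\subseteq X$ with $|z|\le1$, define
\[
h_{W,z}(x)=|x|-\bigl|\{a\in W: a\cup z=x\}\bigr|.
\]

\begin{lem}\label{lem:levels}
The function $h_{W,z}$ is Lipschitz, and for every integer $m$ we have
\[
\{h_{W,z}\le m\}=X^{(\le m)}\cup\{a\cup z:a\in W^{(m+1)}\}.
\]
The size of this set is $f_m+|W^{(m+1)}|$, which does not depend on $z$.
\end{lem}

\begin{proof}
If $z=\emptyset$, the defect is the indicator function $1_W$ and the claims are immediate. If $z=\{i\}$, the defect is given by
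\begin{equation}\label{eq:defect}
\delta(a)=0,\qquad\delta(a\cup\{i\})=1_W(a)+1_W(a\cup\{i\})\qquad(a\subseteq X_i).
\end{equation}
This is increasing with values in $\{0,1,2\}$, so $h_{W,z}$ is Lipschitz. Besides $X^{(\le m)}$, the set $\{h_{W,z}\le m\}$ consists of the $(m+1)$-sets of positive defect and the $(m+2)$-sets of defect $2$. As $W$ is an up-set, the former are the members of $W^{(m+1)}$ containing $i$, and the latter are the sets $a\cup\{i\}$ with $a\in W^{(m+1)}$ and $i\notin a$. Finally, $a\mapsto a\cup z$ is injective on $X^{(m+1)}$, which gives the size.
\end{proof}

The key observation is the following converse.

\begin{lem}\label{lem:structure}
Let $h$ be Lipschitz, with $h(\emptyset)\le0$ and $h(z^c)\ge n-1$ for some $z\subseteq X$. Then $|z|\le1$, and $h=h_{W,z}$ for some up-set $W$.
\end{lem}

\begin{proof}
The defect $\delta$ of $h$ is increasing, so
\[
0\le\delta(\emptyset)\le\delta(z^c)\le1-|z|.
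\]
Hence $|z|\le1$. If $z=\emptyset$, then $\delta$ has values in $\{0,1\}$, so it is the indicator function of an up-set. If $z=\{i\}$, then for every $a\subseteq X_i$ we have $\delta(a)=0$, and hence $\delta(a\cup\{i\})\in\{0,1,2\}$. Put $a\cup\{i\}$ into $W$ when this value is positive, and put $a$ into $W$ as well when it is $2$. Then \eqref{eq:defect} holds, and $W$ is an up-set because $\delta$ is increasing.
\end{proof}

\begin{prop}\label{prop:if}
Each of $A_0,A_1,\dots,A_n$ is extremal.
\end{prop}

\begin{proof}
The set $A_0$ is extremal by Harper's theorem. Since $X^{(\le r)}\subseteq A_0\subseteq X^{(\le r+1)}$, its height function $h$ satisfies $h(\emptyset)\le0$ and $h(X)\ge n-1$. By Lemma~\ref{lem:structure}, $h=h_{W,\emptyset}$ for an up-set $W$, and $\{h\le r\}=A_0$ gives $W^{(r+1)}=\mathcal A$.

Let $i\in X$ and $g=h_{W,\{i\}}$. By Lemma~\ref{lem:levels}, $g$ is Lipschitz, $\{g\le r\}=A_i$, and $|\{g\le m\}|=|\{h\le m\}|$ for all $m$. So \eqref{eq:lip} gives
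\begin{align*}
|N^t(A_i)|&\le|\{g\le r+t\}|=|\{h\le r+t\}|=|N^t(A_0)|,\\
|N^t(A_i^c)|&\le|\{g>r-t\}|=|\{h>r-t\}|=|N^t(A_0^c)|
\end{align*}
for all $t>0$. Thus $A_i$ is extremal.
\end{proof}

\section{Classifying the extremal sets}

We need one more lemma, which recognises the lexicographic order from layer sizes. Observe that an initial segment of the lexicographic order on $Q_n$ is an up-set, because every set comes after its proper supersets.

\begin{lem}\label{lem:lex}
Let $W\subseteq Q_n$ be an up-set, let $L$ be an initial segment of the lexicographic order on $Q_n$, and let $0\le p\le n$. Suppose that
\[
|W^{(m)}|\ge|L^{(m)}|\ \text{ for }m\le p,\qquad |W^{(m)}|\le|L^{(m)}|\ \text{ for }m\ge p.
\]
Then some permutation of $X$ maps $W^{(p)}$ onto $L^{(p)}$.
\end{lem}

\begin{proof}
We use induction on $n$. We have $|W^{(p)}|=|L^{(p)}|$, which settles the cases $p=0$ and $p=n$, where the layer has only one member. So let $1\le p\le n-1$. In the lexicographic order the sets containing $1$ precede all the others.

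If $\{1\}\in L$, then $|W^{(1)}|\ge|L^{(1)}|>0$, so after relabelling the coordinates of $W$ we have $\{1\}\in W$. Now every set containing $1$ belongs to both $W$ and $L$.

If $\{1\}\notin L$, then $X_1\notin L$ and $|W^{(n-1)}|\le|L^{(n-1)}|<n$, so after relabelling the coordinates of $W$ we have $X_1\notin W$. Now no set avoiding $1$ belongs to $W$ or to $L$.

In each case $W$ and $L$ are both full, or both empty, on one of the halves $\{x:1\in x\}$ and $\{x:1\notin x\}$. Identify the other half with the power set of $X_1$. There $W$ and $L$ restrict to an up-set and a lexicographic initial segment. Subtracting the common half from the hypothesis shows that these restrictions also satisfy it, with parameter $p$ in the first case and $p-1$ in the second. The permutation of $X_1$ given by induction, extended to fix $1$, preserves the common half, and so maps $W^{(p)}$ onto $L^{(p)}$.
\end{proof}

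\begin{proof}[Proof of Theorem~\ref{thm:main}]
Isometries preserve extremality, so Proposition~\ref{prop:if} gives one direction. For the other, let $A$ be an extremal set of size $s$, with height function $h$.

Let $L$ be the shortest initial segment of the lexicographic order on $Q_n$ that contains $\mathcal A$, and let $g=h_{L,\emptyset}$. Then $L^{(r+1)}=\mathcal A$, so $\{g\le r\}=A_0$. By the extremality of $A$ and \eqref{eq:lip}, for all $t\ge0$ we have
\begin{equation}\label{eq:compare}
\begin{aligned}
|\{h\le r+t\}|&=|N^t(A)|\le|N^t(A_0)|\le|\{g\le r+t\}|,\\
|\{h>r-t\}|&=|N^t(A^c)|\le|N^t(A_0^c)|\le|\{g>r-t\}|.
\end{aligned}
\end{equation}

Since $g(\emptyset)\le0$, the second line with $t=r$ shows that $h(u)\le0$ for some $u$. Applying the isometry $x\mapsto x\Delta u$ to $A$, we may assume that $h(\emptyset)\le0$. Also $h$ takes a value at least $n-1$. Indeed, for $r\le n-2$ this follows from $g(X)\ge n-1$ and the first line with $t=n-2-r$, while for $r=n-1$ any point of $A^c$ will do. So Lemma~\ref{lem:structure} gives $h=h_{W,z}$ for an up-set $W$ and a set $z$ with $|z|\le1$.

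By Lemma~\ref{lem:levels}, the inequalities \eqref{eq:compare} now say that
\[
|W^{(r+1+t)}|\le|L^{(r+1+t)}|\quad\text{and}\quad|W^{(r+1-t)}|\ge|L^{(r+1-t)}|\qquad\text{for all }t\ge0.
\]
By Lemma~\ref{lem:lex}, some permutation $\sigma$ of $X$ maps $W^{(r+1)}$ onto $L^{(r+1)}=\mathcal A$. Since
\[
A=\{h\le r\}=X^{(\le r)}\cup\{a\cup z:a\in W^{(r+1)}\},
\]
$\sigma$ maps $A$ onto $A_0$ if $z=\emptyset$, and onto $A_{\sigma(i)}$ if $z=\{i\}$.
\end{proof}

The same argument gives \cite[Proposition 11]{Raty}.

\begin{cor}
An extremal set $A$ of size $s$ with $X^{(\le r)}\subseteq A\subseteq X^{(\le r+1)}$ is isomorphic to $A_0$.
\end{cor}

\begin{proof}
Its height function satisfies $h(\emptyset)\le0$ and $h(X)\ge n-1$, so in the proof above we can take $u=z=\emptyset$.
\end{proof}

\section{Weakly extremal sets}

To prove Theorem~\ref{thm:persist} we follow Kleitman's compression proof of Harper's theorem \cite{Kleitman} (see also Bollob\'as and Leader \cite{BL}), keeping track of all the $t$-neighbourhoods. The comparison of sections below is also used by R\"aty \cite[Lemma 10 and Section 4]{Raty}, who compresses once, in a direction found by averaging and the local LYM inequality. One compression need not produce an initial segment. We show that every direction works, so that no choice is needed and the compression can be repeated.

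\begin{proof}[Proof of Theorem~\ref{thm:persist}]
We use induction on $n$. For $n\le2$ the result is clear, as $N^2(A)=Q_n$ for every non-empty $A$. Let $n\ge3$, and suppose that $N(A)$ is minimal.

Fix $i\in X$. The sections $A_-=\{x\subseteq X_i:x\in A\}$ and $A_+=\{x\subseteq X_i:x\cup\{i\}\in A\}$ lie in the cube on $X_i$, and we take their neighbourhoods in that cube. For $t>0$,
\begin{equation}\label{eq:sections}
|N^t(A)|=|N^t(A_-)\cup N^{t-1}(A_+)|+|N^t(A_+)\cup N^{t-1}(A_-)|.
\end{equation}
The \emph{$i$-compression} of $A$ is the set $D$ whose sections $D_\pm$ are the initial segments of the simplicial order of sizes $|A_\pm|$. We claim that $N(D)$ is minimal, and that $|N^t(A)|\le|N^t(D)|$ for all $t>0$.

The claim is symmetric in the two sections, so assume that $|A_+|\le|A_-|$. Initial segments are nested, so Harper's theorem gives
\begin{align*}
|N(A_-)\cup A_+|&\ge|N(D_-)|=|N(D_-)\cup D_+|,\\
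|N(A_+)\cup A_-|&\ge\max\bigl(|N(D_+)|,|D_-|\bigr)=|N(D_+)\cup D_-|.
\end{align*}
These add up to $|N(A)|\ge|N(D)|$. As $N(A)$ is minimal, so is $N(D)$, and both lines are equalities.

The first equality shows that $N(A_-)$ is minimal and contains $A_+$. So the first term of \eqref{eq:sections} is $|N^t(A_-)|$, which is at most $|N^t(D_-)|$ by induction. The second shows that either $N(A_+)$ is minimal and contains $A_-$, or $N(A_+)\subseteq A_-$. Accordingly, and again by induction, the second term of \eqref{eq:sections} is either $|N^t(A_+)|\le|N^t(D_+)|$ or $|N^{t-1}(A_-)|\le|N^{t-1}(D_-)|$. Comparing with \eqref{eq:sections} for $D$ proves the claim.

It therefore suffices to prove the theorem for $D$ in place of $A$. A compression that changes a set lowers the sum of the positions of its members in the simplicial order. So we may assume that $A$ is fixed by all $n$ compressions.

If $A$ is an initial segment, we are done. Otherwise some $x\notin A$ precedes some $y\in A$ in the simplicial order. Any such pair satisfies $y=x^c$, for if $x$ and $y$ agreed in coordinate $i$, the $i$-compression would change $A$. Hence $x$ is the only non-member before $y$, and $y$ is the only member after $x$. It follows that $y$ is the successor of $x$, and that $C=(A\setminus\{y\})\cup\{x\}$ is the initial segment ending at $x$.

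We must have $n\in x$. Otherwise $y$ would be obtained by raising the largest element of $x$ by one, or would be $\{1\}$ if $x=\emptyset$, whereas $d(x,y)=n\ge3$. Now let $d(v,x)\le1$. The set $v\setminus\{n\}$ either has fewer elements than $x$, or is obtained from $x$ by replacing $n$ with a smaller element. So it precedes $x$ and lies in $A$, which gives $v\in N(A)$. Thus $N(C)\subseteq N(A)$, and minimality forces $N(C)=N(A)$. Hence $N^t(A)=N^t(C)$ is minimal for every $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Apply Theorem~\ref{thm:persist} to $A$ and to $A^c$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABS} N. Alon, R. Boppana, J. Spencer. An asymptotic isoperimetric inequality. \textit{Geom. Funct. Anal.} \textbf{8}: 411--436, 1998.

\bibitem{AS} G. Aubrun, S. J. Szarek. \textit{Alice and Bob Meet Banach}. Mathematical Surveys and Monographs, American Math. Soc., 2017.

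\bibitem{Bez} S. L. Bezrukov. On the construction of solutions of a discrete isoperimetric problem in Hamming space. \textit{Math. USSR-Sb.} \textbf{63} (1): 81--96, 1989.

\bibitem{BL} B. Bollob\'as, I. Leader. Compressions and isoperimetric inequalities. \textit{J. Comb. Theory Ser. A} \textbf{56} (1): 47--62, 1991.

\bibitem{FG} Z. F\"uredi, J. R. Griggs. Families of finite sets with minimum shadows. \textit{Combinatorica} \textbf{6} (4): 355--363, 1986.

\bibitem{Harper} L. H. Harper. Optimal numberings and isoperimetric problems on graphs. \textit{J. Comb. Theory} \textbf{1} (3): 385--393, 1966.

\bibitem{HM} A. H. Hoefel, J. Mermin. Gotzmann squarefree ideals. \textit{Illinois J. Math.} \textbf{56} (2): 397--414, 2012. arXiv:1010.3194.

\bibitem{KL} P. Keevash, E. Long. Stability for vertex isoperimetry in the cube. arXiv:1807.09618.

\bibitem{Kleitman} D. J. Kleitman. Extremal hypergraph problems. \textit{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 38, 44--65, 1979.

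\bibitem{Raty} E. R\"aty. Uniqueness in Harper's vertex-isoperimetric theorem. arXiv:1806.11061.

\end{thebibliography}
\end{document}
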